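# A short proof of strict deformation quantization for magnetic twisted actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmonte, Lein and Măntoiu proved that the magnetic twisted crossed products of an abelian $C^*$-algebra by $\mathbb R^n$ form a strict deformation quantization. We give a short, self-contained proof. The main point is that the universal $C^*$-norm is the only $C^*$-seminorm satisfying one explicit inequality. That inequality passes to limits in Planck's constant, so the norm is continuous. The remaining axioms follow from a single Taylor expansion.

## 1. Introduction

**Previous results.** Măntoiu and Purice [2] proved strict deformation quantization in a variable magnetic field for a class of separable algebras of functions on $\mathbb R^n$. Belmonte, Lein and Măntoiu [1] extended this to general abelian $C^*$-algebras. I know of no later simplification of their proof, which has three parts:

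- an estimate showing that the Schwartz space is closed under the deformed product;
- an expansion of that product, with the remainder terms bounded one by one using an appendix of flux estimates;
- continuity of the norm in $\hbar$, obtained by reference to [2] and to the continuous-field theorems of Rieffel, Packer–Raeburn and Nilsen [3, 4, 5].

The established method for the last part itself has three steps. One proves upper semicontinuity by identifying the fibres of a crossed product over the parameter space. One proves lower semicontinuity of the reduced norms. Finally, one uses amenability to identify the full and reduced norms. Later continuity theorems for groupoids [6, 7] and Fell bundles [8, 9] follow the same scheme.

**What is new.** The theorem is that of [1]; the contribution is the proof.

1. The three-step argument is replaced by a characterization of the norm through a condition that is closed under limits (Lemma 3). No continuous-field theorem, amenability theorem or disintegration into covariant representations is used. The point $\hbar=0$ needs no separate treatment, and no separability is assumed.
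2. The product estimate, the remainder estimates and the flux estimates are replaced by one smoothness statement (Lemma 1). It also gives the Poisson identities, and it bounds the remainder in every Schwartz seminorm.

**Borrowed ideas.** Estimating in the $L^1$-norm is taken from [1, 2]. The kernels in Section 4 are those of the transverse-gauge representations in [1], rescaled to make sense at $\hbar=0$. Proving faithfulness by averaging over a dual action is classical, and familiar from gauge-invariant uniqueness theorems [10].

Apart from calculus and elementary properties of states, we use two textbook facts [11].

**(F1)** A Banach $*$-algebra with isometric involution has a largest $C^*$-seminorm, and it is dominated by the Banach norm. The associated Hausdorff completion is the *enveloping $C^*$-algebra*.

**(F2)** An injective $*$-homomorphism between $C^*$-algebras is isometric.

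## 2. The theorem

Let $X=\mathbb R^n$ act continuously on a locally compact Hausdorff space $\Omega$. Write the action as $\omega\mapsto\omega+w$, and put $(\theta_w\varphi)(\omega)=\varphi(\omega+w)$. Let $A=C_0(\Omega)$, with the supremum norm.

A bounded continuous function $\varphi$ on $\Omega$ belongs to $BC^\infty(\Omega)$ if $w\mapsto\theta_w\varphi$ is smooth in the supremum norm. We then set $\delta^\alpha\varphi=\partial_w^\alpha\theta_w\varphi|_{w=0}$.

A *magnetic field* is a real antisymmetric matrix $B=(B^{jk})$ with entries in $BC^\infty(\Omega)$, such that $u\mapsto B(\omega+u)$ is a closed $2$-form on $X$ for every $\omega$. Write $B(y,z)=\sum_{j,k}B^{jk}y_jz_k$.

Let $L^1=L^1(X;A)$, and write $\Phi(\omega;x)=\Phi(x)(\omega)$. The Schwartz space $\mathcal S=\mathcal S(X;C_0^\infty(\Omega))$ consists of those $\Phi:X\to A$ for which $(w,x)\mapsto\theta_w[\Phi(x)]$ is smooth and all the seminorms

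$$
q_m(\Phi)=\max_{|\alpha|+|\beta|\le m}\ \sup_x\,(1+|x|)^m\,\|\delta^\alpha\partial_x^\beta\Phi(x)\|
$$

are finite. By mollification and cutoff, $\mathcal S$ is dense in $L^1$. Also $\|\Phi\|_1\le Cq_{n+1}(\Phi)$.

Define $\Phi^*(x)=\overline{\Phi(-x)}$. For $\hbar\in[0,1]$, and with $z=x-y$, define

$$
(\Phi\diamond_\hbar\Psi)(x)=\int_X\theta_{-\hbar z/2}[\Phi(y)]\;\theta_{\hbar y/2}[\Psi(z)]\;e^{-i\hbar\Lambda_\hbar(y,z)}\,dy,\tag{1}
$$

where

$$
\Lambda_\hbar(y,z)=\int_0^1\!\!\int_0^t\theta_{\hbar(t-\frac12)y+\hbar(s-\frac12)z}[B(y,z)]\,ds\,dt.
$$

This is the product of [1]. At $\hbar=0$ it is ordinary convolution, which is commutative. Since $\Lambda_\hbar$ is real,

$$
\|\Phi\diamond_\hbar\Psi\|_1\le\|\Phi\|_1\|\Psi\|_1.\tag{2}
$$

Lemma 2 verifies that $(L^1,\diamond_\hbar)$ is a Banach $*$-algebra. Let $\|\cdot\|_\hbar$ be its largest $C^*$-seminorm. Its enveloping $C^*$-algebra $\mathfrak C_\hbar$ is the *magnetic twisted crossed product*.

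With $(Q_j\Phi)(x)=x_j\Phi(x)$, the magnetic bracket is

$$
\{\Phi,\Psi\}=i\sum_j\bigl(Q_j\Phi\diamond_0\delta_j\Psi-\delta_j\Phi\diamond_0Q_j\Psi\bigr)+\sum_{j,k}B^{jk}\,(Q_j\Phi\diamond_0Q_k\Psi).\tag{3}
$$

It is antisymmetric. Put $\mathcal S_{\mathbb R}=\{\Phi\in\mathcal S:\Phi^*=\Phi\}$ and, for $\hbar>0$,

$$
[\Phi,\Psi]_\hbar=\tfrac i\hbar(\Phi\diamond_\hbar\Psi-\Psi\diamond_\hbar\Phi).
$$

**Theorem.** *The canonical maps $\mathcal S_{\mathbb R}\to\mathfrak C_\hbar$, $\hbar\in[0,1]$, form a strict deformation quantization. More precisely:*

**(a)** *For every $\hbar$, the space $\mathcal S$ injects into $\mathfrak C_\hbar$ as a dense $*$-subalgebra. In particular, $\mathcal S_{\mathbb R}$ is a dense Jordan subalgebra of the self-adjoint part.*

**(b)** *For $\Phi,\Psi\in\mathcal S$ and $\hbar\in(0,1]$,*

$$
\Phi\diamond_\hbar\Psi=\Phi\diamond_0\Psi-\tfrac{i\hbar}2\{\Phi,\Psi\}+\hbar^2R_\hbar(\Phi,\Psi),\tag{4}
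$$

*where $R_\hbar(\Phi,\Psi)$ is bounded in $\mathcal S$ and in $\|\cdot\|_\hbar$, uniformly in $\hbar$. The von Neumann and Dirac axioms hold in the form*

$$
\bigl\|\tfrac12(\Phi\diamond_\hbar\Psi+\Psi\diamond_\hbar\Phi)-\Phi\diamond_0\Psi\bigr\|_\hbar=O(\hbar^2),
\qquad
\bigl\|[\Phi,\Psi]_\hbar-\{\Phi,\Psi\}\bigr\|_\hbar=O(\hbar).
$$

**(c)** *$(\mathcal S_{\mathbb R},\diamond_0,\{\cdot,\cdot\})$ is a real Poisson algebra.*

**(d)** *(Rieffel's axiom.) For every $\Phi\in L^1$, the function $\hbar\mapsto\|\Phi\|_\hbar$ is continuous on $[0,1]$.*

**The version for symbols.** The Fourier transform $\Phi\mapsto\int e^{ix\cdot\xi}\Phi(x)\,dx$ maps $\mathcal S$ onto $\mathcal S(X^*;C_0^\infty(\Omega))$. It turns $\diamond_0$ into the pointwise product, $*$ into complex conjugation, and $iQ_j$ into $\partial_{\xi_j}$. Hence it turns (3) into the bracket of [1],

$$
\{f,f'\}_B=\sum_j(\partial_{\xi_j}f\,\delta_jf'-\delta_jf\,\partial_{\xi_j}f')-\sum_{j,k}B^{jk}\,\partial_{\xi_j}f\,\partial_{\xi_k}f'.
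$$

The symbol $C^*$-algebras of [1] are defined by this transport, so the theorem covers them too.

In the arXiv version of [1], the coordinate formula corresponding to (3) has $-i$ before the first sum. This is a sign misprint: the first-order term computed in Section 4 of [1] agrees with (3) and (4).

## 3. The product is smooth in $\hbar$

**Lemma 1.** *For $\Phi,\Psi\in\mathcal S$, the map $\hbar\mapsto\Phi\diamond_\hbar\Psi$ is smooth from $[0,1]$ to $\mathcal S$. For all $k,l$ there are $C,m$, independent of $\hbar,\Phi,\Psi$, such that*

$$
q_l\bigl(\partial_\hbar^k(\Phi\diamond_\hbar\Psi)\bigr)\le C\,q_m(\Phi)\,q_m(\Psi).\tag{5}
$$

*Proof.* Regard $y$ and $z$ as independent variables, and consider the smooth $A$-valued function

$$
F(\hbar,w,y,z)=\theta_{w-\hbar z/2}[\Phi(y)]\;\theta_{w+\hbar y/2}[\Psi(z)]\;e^{-i\hbar\,\theta_w[\Lambda_\hbar(y,z)]}.
$$

Every derivative of the exponent is bounded by a polynomial in $|y|$ and $|z|$, uniformly in $w$ and $\hbar\in[0,1]$. This is because each $\delta^\alpha B^{jk}$ is bounded and $\theta$ is isometric. The exponential has modulus one, so its derivatives have bounds of the same kind.

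By the chain and product rules, any derivative $DF$ is therefore a finite sum of terms

$$
\theta_{w-\hbar z/2}[\delta^\alpha\partial^\beta\Phi(y)]\;\theta_{w+\hbar y/2}[\delta^{\alpha'}\partial^{\beta'}\Psi(z)]
$$

with coefficients bounded by polynomials in $|y|$ and $|z|$. So for every $D$ and $l$ there are $C,m$ with

$$
\|DF\|\le\frac{C\,q_m(\Phi)\,q_m(\Psi)}{(1+|y|)^{l+n+1}(1+|z|)^l}
\le\frac{C\,q_m(\Phi)\,q_m(\Psi)}{(1+|y|)^{n+1}(1+|y+z|)^l}.
$$

We may thus differentiate

$$
\theta_w[(\Phi\diamond_\hbar\Psi)(x)]=\int F(\hbar,w,y,x-y)\,dy
$$

under the integral sign any number of times in $(\hbar,w,x)$, and (5) follows. By Taylor's formula and (5), the $\hbar$-derivatives exist in the topology of $\mathcal S$. ∎

Lemma 1, the bound (2) and the density of $\mathcal S$ show that

$$
(\hbar,\Phi,\Psi)\mapsto\Phi\diamond_\hbar\Psi\quad\text{is continuous from }[0,1]\times L^1\times L^1\text{ to }L^1.\tag{6}
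$$

## 4. An inequality that determines the norm

Fix $\hbar\in[0,1]$. Let $g(x)=e^{-\pi|x|^2}$ and $\|\Psi\|_2^2=\int\|\Psi(x)\|^2dx$. For a seminorm $p$ on $L^1$, consider the condition

$$
\bigl\|g\cdot(\Psi^*\diamond_\hbar\Phi\diamond_\hbar\Psi)\bigr\|_1\le\|\Psi\|_2^2\;p(\Phi)
\qquad\text{for all }\Phi,\Psi\in\mathcal S.\tag{7}
$$

Here $g\,\cdot$ denotes pointwise multiplication in $x$.

**Lemma 2.** *$(L^1,\diamond_\hbar)$ is a Banach $*$-algebra. The seminorm $\|\cdot\|_\hbar$ is a norm on $\mathcal S$ and satisfies (7).*

*Proof.* Fix $\omega\in\Omega$. Let $\Gamma(a,b,c)$ be the flux of the closed form $u\mapsto\hbar B(\omega+\hbar u)$ through the oriented triangle with vertices $a,b,c\in X$. Parametrizing the triangle by $a+t(b-a)+s(c-b)$, with $0\le s\le t\le1$, gives

$$
\Gamma(a,b,c)=\hbar\,\Lambda_\hbar(b-a,c-b)\bigl(\omega+\hbar\tfrac{a+c}2\bigr).
$$

Stokes' theorem gives

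$$
\Gamma(0,a,b)+\Gamma(0,b,c)=\Gamma(0,a,c)+\Gamma(a,b,c).
$$

For $\Phi\in\mathcal S$, define the continuous kernel

$$
K_\Phi(a,b)=e^{-i\Gamma(0,a,b)}\,\Phi\bigl(\omega+\hbar\tfrac{a+b}2;\,b-a\bigr).
$$

Then

$$
\begin{aligned}
K_{\Phi\diamond_\hbar\Psi}(a,c)&=\int K_\Phi(a,b)K_\Psi(b,c)\,db,\\
K_{\Phi^*}(a,b)&=\overline{K_\Phi(b,a)},\\
K_\Phi(-\tfrac x2,\tfrac x2)&=\Phi(\omega;x).
\end{aligned}\tag{8}
$$

The first identity follows from the two formulas for $\Gamma$, on putting $y=b-a$ and $z=c-b$ in (1). The second holds because reversing orientation changes the sign of the flux. The third holds because a degenerate triangle has zero flux.

We have $|K_\Phi(a,b)|\le\|\Phi(b-a)\|$. By Young's inequality, $K_\Phi$ defines an operator $\pi_\omega(\Phi)$ on $L^2(X)$ of norm at most $\|\Phi\|_1$. By (8), the maps $\pi_\omega$ preserve products and adjoints, and together they separate the points of $\mathcal S$. So the $*$-algebra identities hold in $\mathcal S$, and by density in $L^1$.

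Each $\pi_\omega$ extends to a $*$-representation of $L^1$, so $\|\pi_\omega(\Phi)\|\le\|\Phi\|_\hbar$. Hence $\|\cdot\|_\hbar$ is a norm on $\mathcal S$.

Finally, the vectors $v_c=K_\Psi(\cdot,c)\in L^2(X)$ have norm at most $\|\Psi\|_2$. By (8),

$$
\bigl|(\Psi^*\diamond_\hbar\Phi\diamond_\hbar\Psi)(\omega;x)\bigr|
=\bigl|\langle v_{-x/2},\,\pi_\omega(\Phi)v_{x/2}\rangle\bigr|
\le\|\Psi\|_2^2\,\|\Phi\|_\hbar.
$$

Take the supremum over $\omega$ and integrate against $g(x)\,dx$. Since $\int g=1$, this gives (7). ∎

**Lemma 3.** *If a $C^*$-seminorm $p$ on $(L^1,\diamond_\hbar)$ satisfies (7), then $p=\|\cdot\|_\hbar$.*

*Proof.* By maximality $p\le\|\cdot\|_\hbar$, so $p$ extends to a continuous $C^*$-seminorm on $\mathfrak C_\hbar$. It suffices to show that $p(a)=0$ implies $a=0$. Indeed, (F2) then applies to the map from $\mathfrak C_\hbar$ into its $p$-completion.

For $\xi\in\mathbb R^n$, put $(\sigma_\xi\Phi)(x)=e^{2\pi i\xi\cdot x}\Phi(x)$. By (1), $\sigma_\xi$ is a $*$-automorphism of $L^1$, so it extends to one of $\mathfrak C_\hbar$. The map $\xi\mapsto\sigma_\xi(a)$ is continuous for $a\in L^1$, and hence for all $a\in\mathfrak C_\hbar$. Define a linear contraction of $\mathfrak C_\hbar$ by

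$$
E(a)=\int g(\xi)\,\sigma_\xi(a)\,d\xi.
$$

This map is faithful: if $b\ge0$ and $E(b)=0$, then $b=0$. To see this, let $\rho$ be a state. The function $g(\xi)\rho(\sigma_\xi b)$ is continuous and nonnegative, and has integral zero. So its value $\rho(b)$ at $\xi=0$ vanishes.

Since $g$ is its own Fourier transform, $E(\Phi)=g\cdot\Phi$ for $\Phi\in L^1$. As $\|\cdot\|_\hbar\le\|\cdot\|_1$, condition (7) gives

$$
\|E(\Psi^*b\,\Psi)\|_\hbar\le\|\Psi\|_2^2\,p(b)\qquad(\Psi\in\mathcal S),
$$

with products taken in $\mathfrak C_\hbar$. This holds first for $b\in\mathcal S$, and then by continuity for all $b\in\mathfrak C_\hbar$.

Now suppose $p(a)=0$, and take $b=a^*a$. Then $E\bigl((a\Psi)^*(a\Psi)\bigr)=0$, so $a\Psi=0$ for every $\Psi\in\mathcal S$. Letting $\Psi$ tend to $a^*$ gives $aa^*=0$, so $a=0$. ∎

## 5. Proof of the theorem

**(a)** The space $\mathcal S$ is closed under $*$, and under $\diamond_\hbar$ by Lemma 1. It injects into $\mathfrak C_\hbar$ by Lemma 2. It is dense in $\mathfrak C_\hbar$ because it is dense in $L^1$.

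**(b)** We have $\Lambda_0(y,z)=\frac12B(y,z)$. So the $\hbar$-derivative at $0$ of the integrand in (1) is

$$
\tfrac12\sum_j\bigl(y_j\,\Phi(y)\,\delta_j\Psi(z)-z_j\,\delta_j\Phi(y)\,\Psi(z)\bigr)-\tfrac i2B(y,z)\,\Phi(y)\Psi(z).
$$

Its integral is $-\frac i2\{\Phi,\Psi\}(x)$. Taylor's formula and (5) with $k=2$ now give (4), with

$$
q_l\bigl(R_\hbar(\Phi,\Psi)\bigr)\le C\,q_m(\Phi)\,q_m(\Psi).\tag{9}
$$

Since $\|\cdot\|_\hbar\le\|\cdot\|_1\le Cq_{n+1}$, the remainder is also uniformly bounded in $\|\cdot\|_\hbar$. The symmetric and antisymmetric parts of (4) are the von Neumann and Dirac estimates.

**(c)** For $\hbar>0$, the bracket $[\cdot,\cdot]_\hbar$ is an imaginary multiple of the commutator in an associative $*$-algebra. It therefore satisfies the Jacobi identity, the Leibniz rule for $\diamond_\hbar$, and $[\Phi,\Psi]_\hbar^*=[\Phi^*,\Psi^*]_\hbar$.

By (4), (5) and (9), as $\hbar\to0$ the operations $\diamond_\hbar$ and $[\cdot,\cdot]_\hbar$ converge to the continuous bilinear operations $\diamond_0$ and $\{\cdot,\cdot\}$ on $\mathcal S$, uniformly on bounded sets. So all three identities pass to the limit. Since $\diamond_0$ is associative and commutative, $\mathcal S_{\mathbb R}$ is a real Poisson algebra.

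**(d)** Let $\Phi_0\in L^1$. The function $\hbar\mapsto\|\Phi_0\|_\hbar$ is bounded. So it suffices to prove that if $\hbar_k\to h$ in $[0,1]$ and $\|\Phi_0\|_{\hbar_k}\to c$, then $c=\|\Phi_0\|_h$.

Choose a free ultrafilter $\mathcal U$ on $\mathbb N$, and define a seminorm on $L^1$ by

$$
p(\Phi)=\lim_{k\to\mathcal U}\|\Phi\|_{\hbar_k}\le\|\Phi\|_1.
$$

By (6), $\|\Phi\diamond_{\hbar_k}\Psi-\Phi\diamond_h\Psi\|_1\to0$. Therefore

$$
p(\Phi\diamond_h\Psi)=\lim_{k\to\mathcal U}\|\Phi\diamond_{\hbar_k}\Psi\|_{\hbar_k}.
$$

It follows that $p(\Phi\diamond_h\Psi)\le p(\Phi)p(\Psi)$ and $p(\Phi^*\diamond_h\Phi)=p(\Phi)^2$. Thus $p$ is a $C^*$-seminorm on $(L^1,\diamond_h)$.

By Lemma 2, the seminorm $\|\cdot\|_{\hbar_k}$ satisfies (7) at $\hbar_k$. By (6), the left side of (7) is continuous in $\hbar$. So $p$ satisfies (7) at $h$. Lemma 3 gives $p=\|\cdot\|_h$, and in particular $c=p(\Phi_0)=\|\Phi_0\|_h$. ∎

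**Remark.** The proof of Lemma 2 shows that $\sup_\omega\|\pi_\omega(\cdot)\|$ also satisfies (7). By Lemma 3 it equals $\|\cdot\|_\hbar$. So the equality of the full and reduced norms, which the usual argument takes as an input, is here a consequence.
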